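# The quasi triangle inequality for the Lempert function implies pseudoconvexity without boundary regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikolov and Thomas proved that a bounded $C^1$-smooth domain in $\mathbb C^n$ is pseudoconvex if its Lempert function or its Kobayashi–Royden metric satisfies a quasi triangle inequality. For the Lempert function we remove all boundary regularity: it suffices that the domain be the interior of its closure. For the Kobayashi–Royden metric we prove the same in $\mathbb C^2$, and in every dimension we allow Hölder boundaries of exponent greater than $1/2$. We also show that the converse is false for smooth pseudoconvex domains in every dimension $n\ge2$.

## 1. Introduction

Let $D\subset\mathbb C^n$ be a bounded domain. A *disc* is a holomorphic map from the unit disc $\mathbb D$ to $D$. The Lempert function and the Kobayashi–Royden metric are
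$$\ell_D(z,w)=\inf\{|\alpha|:\varphi(0)=z,\ \varphi(\alpha)=w\text{ for some disc }\varphi\},$$
$$\kappa_D(z;X)=\inf\{|\alpha|:\varphi(0)=z,\ \alpha\varphi'(0)=X\text{ for some disc }\varphi\}.$$
They satisfy a *quasi triangle inequality* (QTI) if there is $C_0\ge1$ such that, respectively,
$$\ell_D(x,z)\le C_0\big(\ell_D(x,y)+\ell_D(y,z)\big),\qquad \kappa_D(z;X+Y)\le C_0\big(\kappa_D(z;X)+\kappa_D(z;Y)\big)$$
for all points and vectors. A QTI for $\tanh^{-1}\ell_D$ implies one for $\ell_D$.

### Previous results

The triangle inequality holds on convex domains by Lempert's theorem [L]. A QTI for $\ell_D$ holds on strictly pseudoconvex domains [NT1]. In the other direction, the best result known to me is the following.

**Theorem (Nikolov–Thomas [NT1]).** *If $D$ is bounded and $C^1$-smooth, and $\ell_D$ or $\kappa_D$ satisfies a QTI, then $D$ is pseudoconvex.*

Nikolov and Thomas asked whether this holds for Lipschitz or Hölder boundaries, whether the converse holds, and whether continuity of $\ell_D$ can replace the QTI.

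Their proof uses a lower bound for $\ell_D$ and $\kappa_D$ along the normal at a pseudoconcave point. Such estimates have since been refined near $C^2$ points [EN] and on model domains [NT2]. No such bound is available at a sharp cusp. On the axis of $\{z\in\mathbb D^2:\operatorname{Re}z_1<|z_2|^{1/2}\}$, near $0$, both invariants are comparable to their Euclidean counterparts [NT1, NT2].

### New results

Call $D$ *fat* if $D=\operatorname{int}\overline D$. Every domain that is locally the region below the graph of a continuous function is fat.

**Theorem 1.** *Let $D\subset\mathbb C^n$ be a bounded fat domain. If $\ell_D$ satisfies a QTI, then $D$ is pseudoconvex.*

This covers Lipschitz, Hölder and merely continuous boundaries. Fatness cannot be omitted: for $n\geq 2$ the punctured ball has the same Lempert function as the ball [NT1].

**Theorem 2.** *Let $D\subset\mathbb C^n$ be a bounded domain such that $\kappa_D$ satisfies a QTI. Then $D$ is pseudoconvex in each of the following cases:*

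*(a) $n=2$ and $D$ is fat;*

*(b) for every $p\in\partial D$ there is $\gamma<2$ with $\displaystyle\limsup_{q\to p}\operatorname{dist}(q,D)/|q-p|^{\gamma}>0$.*

A Hölder boundary of exponent $\alpha>1/2$ satisfies (b) with $\gamma=1/\alpha$. I do not know whether (a) extends to $n\ge3$.

The other two questions of [NT1] have negative answers.

**Theorem 3.** *Let $n\ge2$.*

*(a) There is a bounded $C^\infty$-smooth pseudoconvex complete Reinhardt domain in $\mathbb C^n$ on which neither $\ell_D$ nor $\kappa_D$ satisfies a QTI. For $n\ge3$ the boundary can be real analytic.*

*(b) The Lempert function of the non-pseudoconvex shell $\{1<|z|<2\}\subset\mathbb C^n$ is continuous.*

On the domains in (a), $\kappa_D$ is not uniformly comparable to any family of norms. Non-comparability with the Carathéodory metric was shown by Edigarian [E] on a real-analytic domain in $\mathbb C^3$. On pseudoconvex domains of finite type in $\mathbb C^2$ these two metrics are comparable [C], so no real-analytic example as in (a) exists for $n=2$.

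### Method

Section 3 shows that, under a QTI, points with large discs in all directions are surrounded by balls contained in $\overline D$. Sections 4–6 produce such points extremely close to a boundary point of any non-pseudoconvex domain with a QTI.

As in [NT1], we start from Hörmander's interior quadric, and we use tilted discs of the kind found in [DNT, NT1]. The boundary point is selected by sliding the quadric, an argument modelled on the Alexandrov–Bakelman–Pucci contact set method. A quadratically convergent iteration then brings the discs towards that point.

## 2. A common consequence of the two inequalities

Throughout, $B(a,r)$ is the closed Euclidean ball and $e_1,\dots,e_n$ is the standard basis. By Cauchy's estimates there is $M\ge1$ such that every disc satisfies
$$|\varphi^{(j)}(\zeta)|\le M\qquad(|\zeta|\le1/2,\ j=1,2,3).$$

Let $J(z)$ be the closure of $\{\varphi'(0):\varphi\text{ a disc},\ \varphi(0)=z\}$. It is a compact balanced subset of $B(0,M)$. Considering $\xi\mapsto\varphi(\zeta+\xi/2)$ gives
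$$\tfrac12\varphi'(\zeta)\in J(\varphi(\zeta))\qquad(|\zeta|\le1/2).\tag{1}$$

If $X\in J(z)$ and $0<T\le1/4$, there is a disc $\psi$ with $\psi(0)=z$ and $|\psi'(0)-X|\le T$. By Taylor's formula,
$$|\psi(\zeta)-z-\zeta X|\le4MT^2,\qquad|\psi'(\zeta)-X|\le3MT\qquad(|\zeta|\le2T).\tag{2}$$

If $\ell_D(a,b)<T\le1/2$, there is a disc $\chi$ with
$$\chi(0)=a,\qquad\chi(T)=b,\qquad|\chi'(0)-(b-a)/T|\le MT.\tag{3}$$

**Lemma 4.** *If $\ell_D$ or $\kappa_D$ satisfies a QTI, there is $c_0\in(0,1)$ such that*
$$c_0(X+Y)\in J(z)\quad\text{for all }z\in D\text{ and }X,Y\in J(z).\tag{W}$$

*Proof.* Since $J(z)$ is closed, we may assume that $X=\varphi'(0)$ and $Y=\psi'(0)$ for discs centred at $z$. If $\kappa_D$ satisfies a QTI, then $\kappa_D(z;X+Y)\le2C_0$, and $c_0=1/(3C_0)$ works.

Suppose that $\ell_D$ satisfies a QTI. For small $t>0$ we have $\ell_D(\varphi(t),\psi(t))<3C_0t$. Join these two points by a disc $\chi$ as in (3), with $T=3C_0t$. The point $m=\chi(T/2)$ satisfies
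$$m=z+\tfrac t2(X+Y)+O(t^2),\qquad \ell_D(z,m)\le C_0(t+T/2)<3C_0^2t.$$
By (3), $J(z)$ contains a vector $(X+Y)/(6C_0^2)+O(t)$. Let $t\to0$. ∎

In Sections 3–6 we assume (W). For $\rho>0$ put
$$E(\rho)=\{z\in D:B(0,\rho)\subset J(z)\}.$$
This set is empty unless $\rho\le M$. Write $\sigma_{\min}$ for the least singular value of a matrix. Iterating (W) and using that $J(z)$ is balanced, we get
$$X_1,\dots,X_n\in J(z),\quad\sigma_{\min}(X_1,\dots,X_n)\ge\rho\quad\Longrightarrow\quad z\in E(c_0^{n-1}\rho).\tag{4}$$

## 3. Two filling lemmas

**Lemma 5.** *If $\ell_D$ satisfies a QTI, there is $\theta>0$ such that $B(z,\theta\rho^2)\subset\overline D$ for all $\rho>0$ and $z\in E(\rho)$.*

*Proof.* Let $\theta$ be small in terms of $n,M,C_0,c_0$. Let $z\in E(\rho)$ and $|q-z|\le s:=\theta\rho^2$. Put $T=\theta\rho$.

The points $y_0=q$ and $y_j=q+se_j$, $1\le j\le n$, satisfy $(y_j-z)/(2T)\in J(z)$. By (2) there are $x_0,\dots,x_n\in D$ with
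$$|x_j-y_j|\le4MT^2,\qquad\ell_D(z,x_j)\le2T.$$
The QTI gives $\ell_D(x_0,x_j)<5C_0T$. By (3), $J(x_0)$ contains vectors
$$\frac{x_j-x_0}{5C_0T}+O(T)=\frac{\rho}{5C_0}\big(e_j+O(\theta)\big),\qquad1\le j\le n.$$
For small $\theta$, (4) gives $x_0\in E(\lambda\rho)$, where $\lambda=c_0^{n-1}/(10C_0)$. If also $4M\theta\le\lambda^2$, then
$$|q-x_0|\le4M\theta^2\rho^2\le\theta(\lambda\rho)^2.$$
Thus $(x_0,\lambda\rho)$ satisfies the same hypotheses as $(z,\rho)$. By induction, $\operatorname{dist}(q,D)\le\theta\lambda^{2k}\rho^2$ for all $k$. ∎

In dimension two, (W) alone gives a similar statement, because discs can be made to intersect.

**Lemma 6.** *Let $n=2$. There is $c>0$ with the following property. If $0<\alpha\le1$, $0<s\le c\alpha^2\rho^2$, and $x,y\in E(\rho)\cap B(p,s)$ satisfy $|x-y|\ge\alpha s$, then $B(p,s)\subset\overline D$.*

*Proof.* Put $c'=c_0/(24M)$. We first prove an auxiliary statement.

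> $(*)$ Let $0<\alpha\le1$ and $0<s\le c'\alpha\rho^2$. If $x,y\in E(\rho)\cap B(q,s)$ and $|\det(q-x,q-y)|\ge\alpha s^2$, then $E(c'\alpha\rho)$ meets $B\big(q,20Ms^2/(\alpha\rho^2)\big)$.

The matrix $P$ with columns $q-x$ and $q-y$ has $\sigma_{\min}(P)\ge\alpha s/2$. Put $T=s/\rho\le c'\alpha\rho\le1/4$. Apply (2) at $x$ to $(q-x)/T$ and at $y$ to $(q-y)/T$, obtaining discs $\varphi$ and $\psi$. For $\xi\in B(0,1)\subset\mathbb C^2$,
$$\varphi(T+T\xi_1)-\psi(T-T\xi_2)=P\xi+R(\xi),\qquad|R(\xi)|\le8MT^2.$$
Since $|P^{-1}R|\le16Ms/(\alpha\rho^2)\le1$, Brouwer's theorem gives a fixed point $\xi$ of $-P^{-1}R$. The two discs therefore meet at $q^*=\varphi(T+T\xi_1)$, and
$$|q^*-q|\le s|\xi|+4MT^2\le20Ms^2/(\alpha\rho^2).$$
The matrix of their derivatives at the meeting point differs from $P/T$ by at most $6MT\le\alpha\rho/4$ in norm. Its least singular value is therefore at least $\alpha\rho/4$. By (1) and (4), $q^*\in E(c_0\alpha\rho/8)$. This proves $(*)$.

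Now assume the hypotheses of the lemma. Choose an orthonormal basis $v_1,v_2$ with $x-y$ proportional to $v_1+v_2$. Each point $q_j=p+10sv_j$ is within $11s$ of $x$ and $y$, and at distance at least $6s$ from the complex line through them. Hence
$$|\det(q_j-x,q_j-y)|\ge6\alpha s^2\ge\tfrac{\alpha}{21}(11s)^2.$$
If $c$ is small, $(*)$ shows that $E(\rho_1)$ meets both balls $B(q_j,s)$, where $\rho_1=c'\alpha\rho/21$.

Fix $q\in B(p,s)$. Call $(S,r)$ *admissible* if there are points $x_i\in E(r)\cap B(q+Sv_i,S/5)$ for $i=1,2$. Then $(10s,\rho_1)$ is admissible. The number $\theta=10s/\rho_1^2$ is as small as we wish when $c$ is small.

Put $\lambda=c'/16$, and let $(S,r)$ be admissible with $S=\theta r^2$. For either point $q'=q+\lambda^2Sv_j$ we have $|x_i-q'-Sv_i|\le S/4$. Hence $x_1,x_2\in B(q',2S)$ and
$$|\det(q'-x_1,q'-x_2)|\ge(2S)^2/16.$$
For small $\theta$, $(*)$ gives a point of $E(\lambda r)$ within $1280M\theta S\le\lambda^2S/5$ of $q'$. So $(\lambda^2S,\lambda r)$ is admissible, with the same ratio $\theta$. Iterating, we get $q\in\overline D$. ∎

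## 4. Contact pairs

In Sections 4–6, $D$ satisfies (W) and is **not pseudoconvex**. In particular $n\ge2$. Put $F=\mathbb C^n\setminus D$ and write $z=(z_1,z')$.

We use Hörmander's theorem [Hö, Theorem 4.1.25]:

> If an open set $D\subset\mathbb C^n$ is not pseudoconvex, there are $p_*\in\partial D$ and a real quadratic polynomial $P$ such that $P(p_*)=0$, $dP(p_*)\ne0$, the Levi form of $P$ is negative on some complex tangent vector to $\{P=0\}$ at $p_*$, and $\{P<0\}\subset D$ near $p_*$.

After a complex affine change of coordinates, $p_*=0$ and
$$P=\operatorname{Re}\big(z_1+Q(z')\big)+H_0(z')+O(|z_1||z|).$$
Here $Q$ is a holomorphic quadratic form, and $H_0$ is a Hermitian form that is negative in the $z_2$ direction.

Take $z_1+Q(z')$ as the new first coordinate. This automorphism of $\mathbb C^n$ preserves the hypotheses and conclusions of Theorems 1 and 2. We use these coordinates from now on, including in the definitions of $M$ and $E(\rho)$.

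The error term is now $O(|z_1||z|+|z|^3)$. For any $\varepsilon>0$, it is at most $A_0|z_1|^2+\varepsilon|z|^2$ near $0$, for some $A_0$. Take $\varepsilon$ small and put $H(z)=H_0(z')+A_0|z_1|^2+2\varepsilon|z|^2$. Then $H(e_2)<0$, and for some $r_0>0$,
$$\operatorname{Re}z_1+H(z)\ge\varepsilon|z|^2\qquad\text{on }F\cap B(0,2r_0).\tag{5}$$
Let $H(\cdot,\cdot)$ be the associated sesquilinear form, linear in the first variable. Fix $\mu>0$ and $0<\sigma\le1/2$ such that $H\le-2\mu$ on $B(e_2,2\sigma)$.

For $b\in\mathbb C^{n-1}$ with $|b|\le b_0$, let $p$ be any minimum point of
$$\operatorname{Re}(z_1+b\cdot z')+H(z)\qquad\text{on }F\cap B(0,2r_0),$$
and define the complex linear form
$$L(X)=X_1+b\cdot X'+2H(X,p).$$
We call $(p,L)$ a *contact pair* with parameter $b$.

Since $0\in F$, the minimum is at most $0$, so (5) gives $|p|\le|b|/\varepsilon$. Fix $b_0>0$ so small that every contact pair satisfies
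$$|p|\le r_0/2,\qquad|L(X)-X_1|\le|X|/4,\qquad|v-e_2|\le\sigma,$$
where $u=e_1/L(e_1)$ and $v=e_2-L(e_2)u$. Thus $Lu=1$, $Lv=0$, $|u|\le2$ and $\|L\|\le2$. Minimality gives
$$\operatorname{Re}L(z-p)+H(z-p)\ge0\qquad\text{on }F\cap B(p,r_0).\tag{6}$$
In particular $p-tu\in D$ for small $t>0$, so $p\in\partial D$.

**Lemma 7.** *There are $A,c_1>0$ such that the following holds for every contact pair. If $|z-p|\le r_0/2$ and $h:=-\operatorname{Re}L(z-p)>A|z-p|^2$, then $z\in D$ and*
$$J(z)\supset\{X:|X|\le c_1,\ |LX|\le c_1\sqrt h\}.$$

*Proof.* Let $|X|\le\sigma$ and $|LX|\le\sqrt{\mu h}$. Put $w=v+X$ and $x=z-p$. Then $|w|\le2$ and $H(w)\le-2\mu$. So for $A$ depending only on $H$ and $\mu$,
$$H(x+\zeta w)\le\tfrac A2|x|^2-\mu|\zeta|^2.$$
Consequently
$$\operatorname{Re}L(x+\zeta w)+H(x+\zeta w)\le-\tfrac h2+\sqrt{\mu h}\,|\zeta|-\mu|\zeta|^2\le-\tfrac h4<0.$$
By (6), $z+\zeta w\in D$ for $|\zeta|<r_0/4$. Hence $J(z)$ contains $\frac{r_0}4(v+X)$. By the case $X=0$, it also contains $-\frac{r_0}4v$. By (W) it contains $\frac{c_0r_0}4X$. ∎

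## 5. A disc with large normal derivative

For a contact pair put
$$d_{p,L}(z)=|L(z-p)|^{1/2}+|z-p|.$$

**Proposition 8.** *For every $\theta>0$ there are a contact pair $(p,L)$ and a disc $\varphi$ with*
$$d_{p,L}(\varphi(0))\le\theta\,|L\varphi'(0)|.$$

*Proof.* Suppose not. Then there is $K$ such that, for every contact pair,
$$|LX|\le K\,d_{p,L}(z)\qquad(z\in D,\ X\in J(z)).\tag{7}$$
Let $(p,L)$ and $(\tilde p,\tilde L)$ be contact pairs. Constants denoted by $C$ do not depend on them.

**Step 1: we show that**
$$\|L-\tilde L\|\le C\,d_{p,L}(\tilde p).\tag{8}$$

For small $t>0$, Lemma 7 shows that $J(\tilde p-t\tilde u)$ contains every $X\in\ker\tilde L$ with $|X|\le c_1$. Apply (7) and let $t\to0$. This gives
$$|(L-\tilde L)X|\le C\,d_{p,L}(\tilde p)\,|X|\qquad(X\in\ker\tilde L).$$
Also $(L-\tilde L)(e_1)=2H(e_1,p-\tilde p)$. Writing an arbitrary $X$ as $(X-\tilde L(X)\tilde u)+\tilde L(X)\tilde u$ gives (8).

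**Step 2: we show that**
$$|L(\tilde p-p)|\le C|\tilde p-p|^2.\tag{9}$$

Otherwise there are contact pairs $(p_k,L_k)$ and $(\tilde p_k,\tilde L_k)$ such that
$$t_k:=|L_k(\tilde p_k-p_k)|^{1/2}>0,\qquad|\tilde p_k-p_k|=o(t_k).$$
Since $t_k^2\le2|\tilde p_k-p_k|$, we have $t_k\to0$. By (8), $\|L_k-\tilde L_k\|=O(t_k)$. Passing to a subsequence, we may assume that $t_k^{-2}L_k(\tilde p_k-p_k)\to\omega$, where $|\omega|=1$.

Lemma 7 gives, for large $k$, discs $\varphi_k$ with
$$\varphi_k(0)=p_k-t_k^2u_k,\qquad\varphi_k'(0)=c_1t_ku_k+o(t_k).$$
Then $\varphi_k(t_k\xi)-p_k=O(t_k^2)$ locally uniformly in $\xi\in\mathbb C$. Put
$$f_k(\xi)=t_k^{-2}L_k\big(\varphi_k(t_k\xi)-p_k\big),\qquad\tilde f_k(\xi)=t_k^{-2}\tilde L_k\big(\varphi_k(t_k\xi)-\tilde p_k\big).$$
By the bounds on second and third derivatives of discs, a subsequence of $(f_k)$ converges locally uniformly on $\mathbb C$ to a polynomial
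$$f(\xi)=-1+c_1\xi+a\xi^2.$$
Since $\|L_k-\tilde L_k\|=O(t_k)$ and $\varphi_k(t_k\xi)-\tilde p_k=o(t_k)$, we also have $\tilde f_k\to f-\omega$ locally uniformly.

Apply (1) and (7) to each of the two contact pairs, and divide by $t_k$. This gives
$$|f_k'|\le2K|f_k|^{1/2}+o(1),\qquad|\tilde f_k'|\le2K|\tilde f_k|^{1/2}+o(1).$$
In the limit, $f'$ vanishes wherever $f=0$ and wherever $f=\omega$. The nonconstant polynomial $f$ takes both values, so $f'$ has two distinct zeros. This is impossible, since $f'(\xi)=c_1+2a\xi$. Thus (9) holds.

**Step 3: the contact points lie over a set of positive measure.**

By (8), (9) and the definition of $L$,
$$\|L-\tilde L\|+|b-\tilde b|\le C|p-\tilde p|.\tag{10}$$
Restrict to parameters $|b|\le b_1$, where $b_1>0$ is so small that (9) gives $|L(\tilde p-p)|\le|\tilde p-p|/4$. Then $|\tilde p_1-p_1|\le|\tilde p-p|/2$, and hence
$$|\tilde p-p|\le2|\tilde p'-p'|.$$

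Let $S\subset\mathbb C^{n-1}$ be the set of projections $p'$ of these contact points. It is compact, because a limit of minimum points is a minimum point for the limit parameter. By the last two displays, $s\in S$ determines $p(s)$, $L_s$ and $b(s)$, and all three are Lipschitz functions of $s$. The Lipschitz map $b$ sends $S$ onto the ball $\{|b|\le b_1\}\subset\mathbb C^{n-1}$. So $S$ has positive Lebesgue measure.

**Step 4: blow-up at a density point.**

Let $s_0\in S$ be a density point of $S$, and let $(p_0,L_0)$ be its contact pair. For $y\in\mathbb C^{n-1}$ let $V_sy$ be the unique vector in $\ker L_s$ whose last $n-1$ coordinates are $y$. The maps $V_s$ are complex linear and uniformly bounded. By (9),
$$p(\tilde s)-p(s)=V_s(\tilde s-s)+O(|\tilde s-s|^2).\tag{11}$$
By (10), $\|L_0V_s\|=\|(L_0-L_s)V_s\|\le C|s-s_0|$.

For $t>0$ define
$$g_t(y)=t^{-2}L_0\big(p(s_0+ty)-p_0\big),\qquad y\in S_t:=(S-s_0)/t.$$
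Then $g_t(0)=0$. For $y,\tilde y\in S_t$, (11) gives
$$|g_t(\tilde y)-g_t(y)-\lambda_{t,y}(\tilde y-y)|\le C|\tilde y-y|^2,\tag{12}$$
where $\lambda_{t,y}=t^{-1}L_0V_{s_0+ty}$ is complex linear and $\|\lambda_{t,y}\|\le C|y|$. In particular, the $g_t$ are uniformly Lipschitz on bounded sets.

As $s_0$ is a density point, $\operatorname{dist}(y,S_t)\to0$ as $t\to0$, for every $y\in\mathbb C^{n-1}$. The Arzelà–Ascoli diagonal argument gives a sequence $t\to0$ and a function $g:\mathbb C^{n-1}\to\mathbb C$ such that $g_t(y_t)\to g(y)$ whenever $S_t\ni y_t\to y$.

Fix $y$, choose $S_t\ni y_t\to y$, and let $\lambda$ be a limit point of the forms $\lambda_{t,y_t}$. By (12),
$$|g(\tilde y)-g(y)-\lambda(\tilde y-y)|\le C|\tilde y-y|^2\qquad\text{for all }\tilde y.$$
So $g$ is complex differentiable at every point. Thus $g$ is entire, and $g(0)=0$.

Finally, every $p(s)$ belongs to $F\cap B(p_0,r_0)$. Hence (6) and (11) give $\operatorname{Re}g(y)\ge-H(V_{s_0}y)$. The vector $V_{s_0}(1,0,\dots,0)$ is the vector $v$ of the pair $(p_0,L_0)$. Therefore
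$$\operatorname{Re}g(\zeta,0,\dots,0)\ge2\mu|\zeta|^2.$$
This contradicts the mean value property at $0$. ∎

## 6. Iteration, and proofs of Theorems 1 and 2

Let $(p,L)$ be a contact pair and let $\beta,\theta>0$. Say that a disc $\varphi$ has *type* $(\beta,\theta)$ if
$$|L\varphi'(0)|\ge\beta,\qquad|\varphi(0)-p|\le\theta\beta,\qquad|L(\varphi(0)-p)|\le\theta\beta^2.$$
This forces $\beta\le2M$.

**Lemma 9.** *There are $\theta_*,\eta\in(0,1)$, $c_2\in(0,\frac1{2M}]$ and $C_2\ge1$, independent of the contact pair, with the following property. If some disc has type $(\beta,\theta)$ with $\theta\le\theta_*$, then:*

*(i) for $s=9M\theta\beta$, there are $x,y\in E(c_2\beta)\cap B(p,s)$ with $|x-y|\ge c_2\beta s$;*

*(ii) some disc has type $(\eta\beta,C_2\theta^2)$ for the same contact pair.*

*Proof.* We decrease $\theta_*$ finitely many times during the proof. Replacing $\varphi(\zeta)$ by $\varphi(\lambda\zeta)$ with a suitable $|\lambda|\le1$, we may assume that $L\varphi'(0)=-\beta$. Put $\tau=\theta\beta\le2M\theta$.

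Let $\zeta\in\{3\tau,8\tau\}$ and $z=\varphi(\zeta)$. Taylor's formula gives
$$|z-p|\le9M\tau,\qquad|L(z-p)+\beta\zeta|\le\beta\tau+64M\tau^2\le2\beta\tau.\tag{13}$$
Since $\tau^2=\theta\beta\tau$, for small $\theta$ we get
$$-\operatorname{Re}L(z-p)\ge\beta\tau>A|z-p|^2.$$
By Lemma 7, $J(z)$ contains $\ker L\cap B(0,c_1)$. It also contains $Y=\frac12\varphi'(\zeta)$, which satisfies
$$|Y|\le M,\qquad|LY|\ge\tfrac12(\beta-16M\tau)\ge\beta/4.$$
Any vector $X$ is the sum of $(LX/LY)\,Y$ and a vector in $\ker L$. So (W) gives a uniform constant $c_3\in(0,1)$ with
$$J(z)\supset\{X:|X|\le c_3,\ |LX|\le c_3\beta\}.\tag{14}$$
In particular $z\in E(c_3\beta/(2M))$.

Take $x=\varphi(3\tau)$ and $y=\varphi(8\tau)$. By (13), $|L(x-y)|\ge\beta\tau$, so $|x-y|\ge\beta\tau/2$. This proves (i) with $c_2=c_3/(18M)$.

For (ii), put $\Lambda=9M/c_3$, $T=\Lambda\tau$ and $X=(p-x)/T$. By (13),
$$|X|\le c_3,\qquad\beta/\Lambda\le|LX|\le5\beta/\Lambda\le c_3\beta.$$
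So $X\in J(x)$ by (14). The disc $\psi$ given by (2) satisfies
$$|\psi(T)-p|\le4M\Lambda^2\theta^2\beta^2,\qquad|L\psi'(T)|\ge\frac\beta\Lambda-6M\Lambda\theta\beta\ge\frac\beta{2\Lambda}.$$
Since $\beta\le2M$, the disc $\zeta\mapsto\psi(T+\zeta/2)$ has type $(\eta\beta,C_2\theta^2)$, with $\eta=1/(4\Lambda)$ and a uniform $C_2$. ∎

**Proof of Theorems 1 and 2.** By Lemma 4, (W) holds. Suppose that $D$ is not pseudoconvex, and use the coordinates of Section 4.

Put $\theta_0=\min\{\theta_*,1/(2C_2)\}$. Proposition 8 gives a contact pair $(p,L)$ and a disc $\varphi$ of type $(\beta_0,\theta_0)$, where $\beta_0=|L\varphi'(0)|$. We have $\beta_0>0$ because $\varphi(0)\ne p$. By Lemma 9(ii), there are discs of types $(\beta_k,\theta_k)$ for all $k\ge0$, where
$$\beta_k=\eta^k\beta_0,\qquad\theta_{k+1}=C_2\theta_k^2,\qquad\theta_k\le\min\{\theta_*,2^{-2^k}\}.$$
Put $\rho_k=c_2\beta_k\le1$ and $s_k=9M\theta_k\beta_k$. Lemma 9(i) gives points
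$$x_k,y_k\in E(\rho_k)\cap B(p,s_k),\qquad|x_k-y_k|\ge\rho_ks_k.$$
The numbers $\rho_k$ decay geometrically, whereas $s_k\le18M^2\,2^{-2^k}$. Hence $s_k/\rho_k^N\to0$ for every $N$.

*Theorem 1.* For large $k$, the point $p$ is interior to the ball around $x_k$ given by Lemma 5. So $p\in\operatorname{int}\overline D=D$, contradicting $p\in\partial D$.

*Theorem 2(a).* For large $k$, Lemma 6 applies with $\alpha=\rho=\rho_k$ and $s=s_k$. So $B(p,s_k)\subset\overline D$, which gives the same contradiction.

*Theorem 2(b).* Let $r=|q-p|>0$ be small, and let $k$ be the least integer with $2^{-2^k}\le r$. Then $2^{k-1}<\log_2(1/r)$. So there are $C,N$ independent of $q$ such that
$$|q-x_k|\le Cr,\qquad\rho_k^{-1}\le C\log^N(1/r).$$
Put $T=Cr/\rho_k$, which tends to $0$ with $r$. The vector $(q-x_k)/T$ belongs to $J(x_k)$. By (2),
$$\operatorname{dist}(q,D)\le4MT^2=O\big(r^2\log^{2N}(1/r)\big).$$
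This contradicts hypothesis (b) at $p$. ∎

## 7. Proof of Theorem 3

For (a), by Lemma 4 it suffices to find domains on which (W) fails.

### A smooth example for $n\ge2$

Let $\psi$ be the convolution of $\log^+|w|$ with a smooth radial probability density supported in $\{|w|\le1/2\}\subset\mathbb C$. Then $\psi$ is smooth, radial and subharmonic, and $\psi(w)\ge\log^+|w|$. It vanishes for $|w|\le1/2$ and equals $\log|w|$ for $|w|\ge3/2$. Put
$$U(w)=\sum_{i\ge0}e^{-i^3}\psi(e^{i^2}w),\qquad D=\Big\{|z_1|^2+U(z_2)+\sum_{m\ge3}|z_m|^2<1\Big\}.$$

Every derivative of $\psi$ of positive order is bounded, so $U$ is $C^\infty$. It is radial and subharmonic, with $U(0)=0$, $U(w)>0$ for $w\ne0$, and $U(w)\ge\log^+|w|$. Being convex in $\log|w|$, it has positive radial derivative for $w\ne0$. Hence $D$ is a bounded, smooth, pseudoconvex complete Reinhardt domain.

Put $R_j=\frac12e^{-(j-1)^2}$ and $\delta_j=U(R_j)$. For fixed $0<|w|\le1$ and large $j$,
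$$U(R_jw)=\sum_{i\ge j}e^{-i^3}\big(\log(e^{i^2}R_j)+\log|w|\big),$$
and $\log(e^{i^2}R_j)\ge2j-2$ in every term. So $U(R_jw)/\delta_j\to1$. By monotonicity of $U$ in $|w|$,
$$\liminf_{j\to\infty} U(R_jw_j)/\delta_j\ge1\qquad\text{whenever }w_j\to w\ne0.\tag{15}$$
For large $j$ we also have $\delta_j\le\sum_{i\ge j}i^2e^{-i^3}\le e^{-(j-1)^3}$. The term $i=j-1$ in the series for $U$ then gives
$$U(R_jw)\ge\delta_j\log^+|w/2|\qquad(w\in\mathbb C).\tag{16}$$

Let $a_j=\sqrt{1-\delta_j}\,e_1$. Affine discs show that $\frac12\delta_je_1$ and $R_je_2$ belong to $J(a_j)$. Suppose that (W) holds. Then there are discs $\varphi_j$ centred at $a_j$ such that the functions
$$f_j=2(1-\varphi_{j,1})/\delta_j,\qquad g_j=\varphi_{j,2}/R_j$$
satisfy $f_j(0)\to1$, $f_j'(0)\to-c_0$ and $g_j'(0)\to c_0$.

Since $2\operatorname{Re}(1-z_1)\ge1-|z_1|^2$, (16) gives
$$\operatorname{Re}f_j>U(R_jg_j)/\delta_j\ge\log^+|g_j/2|.$$
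The $f_j$ have positive real part and bounded values at $0$, so they are locally uniformly bounded. By the last display, so are the $g_j$. Pass to limits $f$ and $g$ along a subsequence.

The function $g$ is nonconstant. By (15), $\operatorname{Re}f\ge1$ off the zeros of $g$, and hence on all of $\mathbb D$. Since $f(0)=1$, the function $f$ is constant. This contradicts $f'(0)=-c_0$.

### A real-analytic example for $n\ge3$

Take the following bounded version of Herbort's domain [He]:
$$D=\Big\{|z_1|^2+|z_2z_3|^2+|z_2|^6+|z_3|^6+\sum_{m\ge4}|z_m|^2<1\Big\}.$$
It is pseudoconvex and complete Reinhardt, with smooth real-analytic boundary. For $0<t<1$ and $a=\sqrt{1-t^6}\,e_1$, we have $te_2,te_3\in J(a)$.

Every disc centred at $a$ satisfies $|\varphi_1|^2+|\varphi_2\varphi_3|^2<1$. Parseval's identity gives $|\varphi_2'(0)\varphi_3'(0)|^2\le t^6$. So (W) would imply $c_0^4t^4\le t^6$ for all small $t$, which is false. This completes the proof of (a).

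### The shell

Let $D=\{1<|z|<2\}$. The Lempert function of any domain is upper semicontinuous [JP, Proposition 3.1.14]. Suppose that $z_k\to z$ and $w_k\to w$ in $D$, and that $\ell_D(z_k,w_k)\to\alpha$. We must show that $\ell_D(z,w)\le\alpha$. We may assume $z\ne w$ and $\alpha<1$.

Montel's theorem gives a holomorphic map $\varphi:\mathbb D\to\overline D$ with $\varphi(0)=z$ and $\varphi(\alpha)=w$. By the maximum principle, $|\varphi|<2$. Fix $r\in(\alpha,1)$ and put
$$K=\{\zeta:|\zeta|\le r,\ |\varphi(\zeta)|\le1\}.$$
This compact set contains neither $0$ nor $\alpha$. By the maximum principle, its complement in $\mathbb C$ is connected.

By Runge's theorem we can approximate $1/(\zeta(\zeta-\alpha))$ on $K$ by polynomials. This gives a polynomial $h$ with $h(0)=h(\alpha)=0$ and $\operatorname{Re}h>0$ on $K$. For $t>0$ we have $|(1+th)\varphi|>1$ wherever $\operatorname{Re}h>0$. On the remaining compact part of $\{|\zeta|\le r\}$ we have $|\varphi|>1$.

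So for small $t>0$, the map $(1+th)\varphi$ sends $\{|\zeta|\le r\}$ into $D$, and it takes the values $z$ and $w$ at $0$ and $\alpha$. Thus $\ell_D(z,w)\le\alpha/r$. Letting $r\to1$ proves (b). ∎
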